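\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{mthm}[lem]{Main Theorem}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ima}{Im}
\newcommand{\Ab}{\mathcal A}
\newcommand{\Abar}{\overline{\mathcal A}}
\newcommand{\Hum}{\mathcal H}
\newcommand{\avol}{\widehat{\mathrm{vol}}}
\newcommand{\dd}{\mathrm d}
\newcommand{\ddc}{\mathrm{dd}^c}
\newcommand{\MH}{\mathbb H}
\newcommand{\MZ}{\mathbb Z}
\newcommand{\MQ}{\mathbb Q}
\newcommand{\MC}{\mathbb C}
\newcommand{\MRE}{\mathbb R}
\newcommand{\one}{\mathbf 1}

\title[The arithmetic volume of $\Abar_2$]{A short computation of the arithmetic volume of the moduli space of abelian surfaces}
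\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jung and von Pippich expressed the arithmetic volume of the moduli stack of principally polarized abelian surfaces through logarithmic derivatives of the Riemann zeta function, up to rational multiples of $\log 2$ and $\log 3$. We give a short proof of their formula. It uses a single Siegel modular form, needs no boundary integrals, and replaces Kudla's theorem on Borcherds forms by classical formulas of Jensen, Poisson, and Kronecker. It also shows that the multiples of $\log 2$ and $\log 3$ are zero.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Arithmetic volumes}
The Hodge bundle $\omega_g$ on the moduli stack $\Ab_g$ of principally polarized abelian varieties of dimension $g$ has a geometric and an arithmetic volume. By a theorem of Siegel \cite{siegel}, the first equals $\zeta(-1)\zeta(-3)\cdots\zeta(1-2g)$ up to an elementary factor. The second is the top arithmetic self-intersection number of $\omega_g$, with its Petersson metric, on a toroidal compactification $\Abar_g$ over $\MZ$. As the metric is singular at the boundary, this number is taken in the sense of Burgos, Kramer, and K\"uhn \cite{bkk}. For $g=1$, K\"uhn \cite{kuehn} and Bost found
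\begin{equation}\label{eq_kuehn}
\avol(\Abar_1)=\zeta(-1)\left(\frac{\zeta'(-1)}{\zeta(-1)}+\frac12\right).
\end{equation}
For $g=2$, Jung and von Pippich \cite{jvp} proved that there are $c_2,c_3\in\MQ$ with
\begin{equation}\label{eq_jvp}
\avol(\Abar_2)=\zeta(-3)\zeta(-1)\left(2\frac{\zeta'(-3)}{\zeta(-3)}+2\frac{\zeta'(-1)}{\zeta(-1)}+\frac{17}{6}\right)+c_2\log2+c_3\log3.
\end{equation}
They expand the $*$-product of the Green currents of four modular forms, show by estimates in coordinates that two boundary integrals tend to zero, and study the common zeros of the four forms in positive characteristic. Their main term comes from a theorem of Kudla \cite{kudla}, which rests on the regularized theta lift, the Siegel--Weil formula, and the derivative of an Eisenstein series of weight $5/2$. Bruinier and K\"uhn \cite{bk} evaluate such integrals of Borcherds forms in another way, by means of automorphic Green functions. The same integrals underlie the computation of arithmetic volumes of Hilbert modular surfaces \cite{bbk}, and H\"ormann's computation \cite{hoermann}, up to contributions of bad primes, for Shimura varieties of orthogonal type, a class which includes $\Ab_2$.

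\subsection{Main result}
We give a direct proof of \eqref{eq_jvp}, and we find that
\[
c_2=c_3=0
\]
(see Main Theorem~\ref{thm_main}). As in \cite{jvp}, we start from the Igusa cusp form $\chi_{10}$ and write the volume in terms of the integral of $\log\Vert\chi_{10}\Vert$ and the height of the Humbert surface. Two observations make the proof short.

First, we compare the Petersson metric with a metric coming from the minimal compactification. The logarithm of their quotient has bounded derivatives for the invariant K\"ahler metric. Dominated convergence then takes the place of all boundary integrals, and no further divisors have to be intersected.

Second, Jensen's formula computes the mean of $\log\Vert\chi_{10}\Vert$ over the hypersurfaces $\det(y)/y_1=t$. This mean turns out to be an affine function of $t$, and by Poisson summation its constant term is the mean over $\Ab_2$.

No result of \cite{jvp}, \cite{kudla}, or \cite{bk} is used, and \eqref{eq_kuehn} is reproved along the way. Several of the techniques have classical models. Rohrlich \cite{rohrlich} related integrals of $\log\Vert f\Vert$ to the zeros of $f$ and to Kronecker's limit formula in genus one. Combining Poisson summation with unfolding goes back to Siegel and Weil \cite{weil}. We truncate Eisenstein series as Zagier does \cite{zagier}, and our cut-off argument is of the kind introduced by Gaffney \cite{gaffney}. The height of a product of modular curves appears in \cite{bkk}.

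\subsection{Outline of the article}
Section~\ref{sect:2} fixes the notation and states the facts on $\Ab_2$, on $\chi_{10}$, and on heights that we quote. In Section~\ref{sect:3}, we split the arithmetic volume into two terms $(A)$ and $(B)$ (see Proposition~\ref{prop_split}). The term $(B)$ is evaluated in Section~\ref{sect:4} and the term $(A)$ in Section~\ref{sect:5}. Section~\ref{sect:6} adds them up.

\section{Background material}\label{sect:2}
This section contains only standard facts. We write $x_+:=\max(x,0)$, $\ddc:=\frac{i}{\pi}\partial\bar\partial$, and $Z(s):=\zeta'(s)/\zeta(s)$. With Euler's constant $\gamma$, the functional equation of $\zeta$ gives
\begin{equation}\label{eq_fe}
Z(2)=\log(2\pi)+\gamma-1-Z(-1),\qquad Z(4)=\log(2\pi)+\gamma-\tfrac{11}{6}-Z(-3).
\end{equation}

\subsection{The moduli spaces}\label{sect:2.1}
For $g=1,2$, the group $\Gamma_g:=\Sp_{2g}(\MZ)$ acts on the Siegel upper half-space $\MH_g$. We write its points as $\tau=x+iy$. For $g=2$, the entries of $\tau$ are $\tau_1,\tau_{12},\tau_2$, and likewise for $x$ and $y$. An integral over $\Ab_g$ means an integral over a fundamental domain in $\MH_g$. The Petersson norm of a modular form $f$ of weight $k$ and the first Chern form of $\omega_g$ are
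\[
\Vert f\Vert:=\vert f\vert\,\bigl((4\pi)^g\det y\bigr)^{k/2},\qquad \Omega:=-\tfrac12\ddc\log\det y.
\]
The form $\Omega$ is an invariant K\"ahler form, and
\begin{equation}\label{eq_Omega}
\Omega=\frac{\dd x\,\dd y}{4\pi y^2}\quad(g=1),\qquad
\Omega^3=\frac{3}{16\pi^3}\,\frac{\dd x_1\dd y_1\,\dd x_{12}\dd y_{12}\,\dd x_2\dd y_2}{(\det y)^3}\quad(g=2).
\end{equation}

We take the following from \cite[Chapters IV and V]{faltings}. The stack $\Ab_g$ is smooth over $\MZ$ with irreducible fibres, and $\omega_g$ extends to the standard toroidal compactification $\Abar_g$. The sections of $\mathcal M_k(\Gamma_g):=\omega_g^{\otimes k}$ over $\MZ$ are the modular forms of weight $k$ with integral Fourier coefficients. For a suitable $\ell>0$, a basis $f_0,\dots,f_N$ of the sections of $\omega_2^{\otimes\ell}$ maps $\Abar_2$ onto the minimal compactification $A_2^*\subseteq\mathbb P^N_\MZ$. This is a normal scheme which contains the coarse space of $\Ab_2$, with a complement of codimension $2$. Its complex points form the Satake compactification.

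Taking products of elliptic curves gives a morphism
\[
\iota\colon\Abar_1\times\Abar_1\longrightarrow A_2^*,\qquad(\tau_1,\tau_2)\longmapsto\begin{pmatrix}\tau_1&0\\0&\tau_2\end{pmatrix}.
\]
It pulls $\omega_2$ back to $\omega_1\boxtimes\omega_1$, compatibly with the Petersson metrics. Its image is the Humbert surface $\Hum\subseteq A_2^*$, and on coarse spaces $\iota$ has degree $2$ over $\Hum$.

\subsection{The Igusa cusp form}
Let $\Delta$ be the normalized cusp form of weight $12$ for $\Gamma_1$, and let $\chi_{10}$ be Igusa's cusp form of weight $10$ for $\Gamma_2$. We need two classical properties of $\chi_{10}$; see \cite{igusa}, \cite{gn}, and \cite[Chapter IX]{geer}.

First, put $q_j:=e^{2\pi i\tau_j}$ for $j=1,12,2$. The form $\chi_{10}$ has integral Fourier coefficients, and $\chi_{10}=\phi(\tau_1,\tau_{12})\,q_2+O(q_2^2)$ with
\begin{equation}\label{eq_phi}
\phi=q_1q_{12}^{-1}(1-q_{12})^2\prod_{n\geq1}(1-q_1^n)^{20}(1-q_1^nq_{12})^2(1-q_1^nq_{12}^{-1})^2.
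\end{equation}

Second, $\chi_{10}$ vanishes to order two along the $\Gamma_2$-translates of $\{\tau_{12}=0\}$, and nowhere else on $\MH_2$. These translates are the surfaces
\begin{equation}\label{eq_humbert}
a\tau_1+b\tau_{12}+c(\tau_1\tau_2-\tau_{12}^2)+d\tau_2+e=0,\qquad b^2-4(ad-ce)=1,
\end{equation}
where $(a,b,c,d,e)\in\MZ^5$ is determined by the surface up to sign.

It follows that, on $A_2^*$ over $\MZ$, where $\omega_2$ is a $\MQ$-line bundle,
\begin{equation}\label{eq_div}
\divi(\chi_{10})=\Hum.
\end{equation}
Indeed, $\tau_{12}^2$ is a local equation for $\Hum$ at a general complex point, and the boundary contains no divisor. Moreover, $\chi_{10}$ does not vanish on the fibre over any prime, because one of its Fourier coefficients is $1$.

\subsection{The arithmetic volume}
Let $X$ be one of $\Abar_1$, $\Abar_1\times\Abar_1$, $\Abar_2$, let $d$ be its relative dimension, and let $\omega$ be its Hodge bundle. The arithmetic volume is the intersection number
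\[
\avol(X):=\widehat{\deg}\bigl(\widehat{\mathrm c}_1(\omega,\Vert\cdot\Vert)^{d+1}\bigr)
\]
of \cite{bkk}. As in \cite{kuehn} and \cite{jvp}, we do not divide by the order of the generic automorphism group. Thus divisors, degrees, and integrals are those of the coarse spaces; for example, $\deg\omega_1=1/12$. Smoothness refers to orbifold charts.

Let $\Vert\cdot\Vert_0$ be a metric on $\omega$ which is smooth also at the boundary. Denote its Chern form by $\Omega_0$ and the associated height of cycles by $h_0$. This height satisfies the projection formula, and for a non-zero section $f$ of $\omega^{\otimes k}$ one has
\begin{equation}\label{eq_induction}
k\,h_0(X)=h_0(\divi f)-\int_X\log\Vert f\Vert_0\;\Omega_0^d;
\end{equation}
see \cite[Section 3.2]{bgs}. The same holds on $A_2^*$, for a metric restricted from $\mathbb P^N$.

Write $\Vert\cdot\Vert_0=e^{\varphi}\Vert\cdot\Vert$ on $\omega$, so that $\Omega=\Omega_0+\ddc\varphi$. The two arithmetic Chern classes of $\omega$ differ by the class of the function $\varphi$. Multiplying the class of a differential form by an arithmetic Chern class amounts to taking the wedge product with the Chern form \cite[Sections 4 and 7]{bkk}. Factoring the difference of the $(d+1)$-st powers therefore gives, for every choice of $\Vert\cdot\Vert_0$,
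\begin{equation}\label{eq_change}
\avol(X)=h_0(X)+\sum_{j=0}^d\int_X\varphi\;\Omega^j\wedge\Omega_0^{d-j}.
\end{equation}

\section{A formula without boundary terms}\label{sect:3}
In this section, we show that \eqref{eq_induction}, applied to $\chi_{10}$ on $A_2^*$, remains true for the Petersson metric. We give $\omega_2$ the Fubini--Study metric $\Vert\cdot\Vert_0$ coming from $A_2^*\subseteq\mathbb P^N_\MZ$. With $F:=\sum_i\vert f_i\vert^2$, this means that
\[
\varphi=-\frac1{2\ell}\log F-\frac12\log\bigl((4\pi)^2\det y\bigr).
\]

\begin{lem}\label{lem_bounded}
The function $\varphi$ is proper on $\Gamma_2\backslash\MH_2$, and the integrals $\int_{\Ab_2}\vert\varphi\vert\,\Omega^3$ and $\int_\Hum\vert\varphi\vert\,\Omega^2$ are finite. The forms $\dd\varphi$, $\ddc\varphi$, and $\Omega_0$ are bounded with respect to the K\"ahler metric $\Omega$.
\end{lem}

\begin{proof}
Let $S\subseteq\MH_2$ be given by $\vert x_1\vert,\vert x_{12}\vert,\vert x_2\vert\leq\frac12$, $\ \frac12\leq y_1\leq y_2$, and $0\leq2y_{12}\leq y_1$. By reduction theory, $S$ meets every $\Gamma_2$-orbit, and its diagonal matrices represent all products of elliptic curves. On $S$ we have $y\geq\frac{y_1}{2}\one_2\geq\frac14\one_2$ and $\frac34y_1y_2\leq\det y\leq y_1y_2$.

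Like all modular forms, the $f_i$ are bounded on $\{y\geq\frac18\one_2\}$. Furthermore, $F$ is bounded away from zero on $S$. To see this, note that every sequence in $S$ has a subsequence along which either $\tau$ converges, or $\tau_1$ converges and $y_2\to\infty$, or $y_1\to\infty$. In each case the $f_i$ tend to their values at a point of the Satake compactification, and these values are not all zero. Hence $\varphi=-\frac12\log(y_1y_2)+O(1)$ on $S$. In view of \eqref{eq_Omega}, this proves the first sentence.

Around $\tau\in S$, use the chart $w\mapsto\tau+y^{1/2}wy^{1/2}$, where $w\in\Sym_2(\MC)$ has operator norm less than $\frac12$. In this chart, $\Omega$ and the derivatives of $\log\det\Ima(\cdot)$ do not depend on $\tau$. The image of the chart lies in $\{y\geq\frac18\one_2\}$, so Cauchy's estimates bound the derivatives of the $f_i$ at $w=0$ uniformly in $\tau$. Since $F$ is bounded away from zero on $S$, the forms $\dd\varphi$, $\ddc\varphi$, and $\Omega_0=\Omega-\ddc\varphi$ are bounded on $S$. By invariance they are bounded everywhere.
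\end{proof}

The next proof uses that $\log\Vert\chi_{10}\Vert$ is integrable over $\Ab_2$. This is part of Proposition~\ref{prop_A}, whose proof is independent of the present section.

\begin{prop}\label{prop_split}
Put $T:=\Omega^2+\Omega\wedge\Omega_0+\Omega_0^2$. Then $10\,\avol(\Abar_2)=(A)+(B)$, where
\[
(A):=-\int_{\Ab_2}\log\Vert\chi_{10}\Vert\;\Omega^3,\qquad (B):=h_0(\Hum)+\int_\Hum\varphi\,T.
\]
\end{prop}

\begin{proof}
Let $u_0:=\log\Vert\chi_{10}\Vert_0=\log\Vert\chi_{10}\Vert+10\varphi$; this function is integrable against $\Omega^3$. The projection formula gives $h_0(\Abar_2)=h_0(A_2^*)$. So \eqref{eq_div}, \eqref{eq_induction}, and \eqref{eq_change} yield
\begin{equation}\label{eq_step}
10\,\avol(\Abar_2)=h_0(\Hum)-\int_{\Ab_2}u_0\,\Omega_0^3+10\int_{\Ab_2}\varphi\,(\Omega^3+\Omega_0\wedge T).
\end{equation}
Choose a smooth function $\sigma\colon\MRE\to[0,1]$ with compact support which equals $1$ near $0$, and put $\varphi_n:=\varphi\cdot\sigma(\varphi/n)$ for $n\geq1$. As $\varphi$ is proper, $\varphi_n$ has compact support in $\Gamma_2\backslash\MH_2$. As $T$ is closed, the Poincar\'e--Lelong equation $\ddc u_0=\delta_\Hum-10\,\Omega_0$ gives
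\[
\int_{\Ab_2}u_0\,\ddc\varphi_n\wedge T=\int_\Hum\varphi_n\,T-10\int_{\Ab_2}\varphi_n\,\Omega_0\wedge T.
\]
The first two derivatives of $s\mapsto s\,\sigma(s/n)$ are bounded uniformly in $n$. By Lemma~\ref{lem_bounded}, the forms $\ddc\varphi_n$, $\Omega_0$, and $T$ are therefore bounded uniformly in $n$. Also $\vert\varphi_n\vert\leq\vert\varphi\vert$, and on any compact set $\varphi_n=\varphi$ for large $n$. By dominated convergence we may replace $\varphi_n$ by $\varphi$. Since $\ddc\varphi\wedge T=\Omega^3-\Omega_0^3$, we obtain
\[
-\int_{\Ab_2}u_0\,\Omega_0^3+10\int_{\Ab_2}\varphi\,\Omega_0\wedge T=\int_\Hum\varphi\,T-\int_{\Ab_2}u_0\,\Omega^3.
\]
Inserting this into \eqref{eq_step} proves the claim.
\end{proof}

\section{The height of the Humbert surface}\label{sect:4}
In this section, we evaluate $(B)$. It reduces to one integral on the modular curve, which will be needed again for $(A)$.

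Let $\mathcal F$ be the standard fundamental domain of $\Gamma_1$, and let $\Gamma_\infty\subseteq\Gamma_1$ be the group of upper triangular matrices. For functions $f$ on $\mathcal F$ and $\psi$ on $(0,\infty)$, put
\[
\langle f\rangle:=\frac3\pi\int_{\mathcal F}f\,\frac{\dd x\,\dd y}{y^2}=12\int_{\mathcal F}f\,\Omega,\qquad
E[\psi](\tau):=\sum_{M\in\Gamma_\infty\backslash\Gamma_1}\psi(\Ima M\tau).
\]
If $\psi$ vanishes on $(0,1]$, then $E[\psi]=\psi(y)$ on $\mathcal F$. Unfolding gives
\begin{equation}\label{eq_unfold}
\langle E[\psi]\rangle=\frac3\pi\int_0^\infty\psi(y)\,\frac{\dd y}{y^2}
\end{equation}
whenever the right-hand side converges absolutely.

\begin{lem}\label{lem_K}
We have
\[
K:=\bigl\langle\log\Vert\Delta\Vert+2\pi y\one_{y>1}\bigr\rangle=12Z(-1)+12-6\log(4\pi).
\]
\end{lem}

\begin{proof}
We recall two classical facts on the Eisenstein series $E[y^s]$; see \cite[Chapter 3]{iwaniec} and \cite[Chapter I]{siegeltata}. Its Fourier expansion shows that, uniformly for $\tau\in\mathcal F$ and $1<s\leq2$,
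\[
E[y^s]=y^s+\lambda(s)y^{1-s}+O(1),\qquad\lambda(s):=\sqrt\pi\,\frac{\Gamma(s-\frac12)\zeta(2s-1)}{\Gamma(s)\zeta(2s)}.
\]
Kronecker's limit formula states that $E[y^s]-\lambda(s)\to-\frac1{2\pi}\log(y^6\vert\Delta\vert)$ as $s\to1$. Here
\[
\lambda(s)=\frac{3}{\pi(s-1)}+\frac6\pi\bigl(\gamma-\log2-Z(2)\bigr)+O(s-1).
\]
Consequently, the function $E[y^s\one_{y\leq1}]-\lambda(s)$ is $O(1+\vert\log y\vert)$ on $\mathcal F$, uniformly in $s$, and as $s\to1$ it tends to
\[
-\frac1{2\pi}\bigl(\log\Vert\Delta\Vert+2\pi y\one_{y>1}-6\log(4\pi)\bigr).
\]
By \eqref{eq_unfold}, its mean is $\frac3{\pi(s-1)}-\lambda(s)$. Dominated convergence now gives $K-6\log(4\pi)=12(\gamma-\log2-Z(2))$, and \eqref{eq_fe} finishes the proof.
\end{proof}

\begin{prop}\label{prop_B}
We have
\[
(B)=\frac14\,\avol(\Abar_1)=-\frac1{48}\left(Z(-1)+\frac12\right).
\]
\end{prop}

\begin{proof}
Apply \eqref{eq_change} on $\Abar_1\times\Abar_1$ to the metric $\iota^*\Vert\cdot\Vert_0$. As $\iota$ has degree $2$ over $\Hum$, this gives $2\cdot(B)=\avol(\Abar_1\times\Abar_1)$. Now apply \eqref{eq_change} to the product of a smooth metric on $\omega_1$ with itself. We get
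\[
\avol(\Abar_1\times\Abar_1)=6\cdot\tfrac1{12}\cdot\avol(\Abar_1).
\]
For the terms $h_0$, this follows from the binomial and projection formulas. For the integrals, it follows from Fubini's theorem and $\int_{\Ab_1}\Omega=\int_{\Ab_1}\Omega_0=\frac1{12}$. This proves the first equality.

The second equality is \eqref{eq_kuehn}, which we deduce from Lemma~\ref{lem_K}. Take a smooth function $b(y)$ which equals $\frac12\log y$ for $y\leq1$ and vanishes for $y\geq2$. Setting $\varphi:=b(y)-\frac12\log y$ on $\mathcal F$ defines a smooth metric $\Vert\cdot\Vert_0$ on $\omega_1$. The divisor of $\Delta$ is the cusp. There an integral form with constant term $1$ is a generator, so the cusp has height $-\frac12\log(4\pi)$. Thus \eqref{eq_induction} and \eqref{eq_change} give
\[
12\,\avol(\Abar_1)=-\tfrac12\log(4\pi)+\int_{\mathcal F}\bigl(12\varphi\,\Omega-\log\Vert\Delta\Vert\,\Omega_0\bigr).
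\]
For $y\leq1$, the integrand is $-\log\Vert\Delta\Vert\,\Omega$. For $y>1$, we have $\Omega_0=-\frac1{2\pi}b''(y)\,\dd x\,\dd y$, and the mean of $\log\Vert\Delta\Vert$ over $x$ is $a(y):=6\log(4\pi y)-2\pi y$. As $b(1)=0$ and $b'(1)=\frac12$, the region $y>1$ contributes
\[
\frac1{2\pi}\int_1^\infty(ab''-a''b)\,\dd y-\int_1^\infty\frac{6\log y}{4\pi y^2}\,\dd y
=\frac12-\int_1^\infty\frac{a(y)+2\pi y}{4\pi y^2}\,\dd y.
\]
Altogether, $12\,\avol(\Abar_1)=\frac12-\frac12\log(4\pi)-\frac1{12}K=-Z(-1)-\frac12$.
\end{proof}

\section{The integral of the Igusa cusp form}\label{sect:5}
In this section, we evaluate $(A)$. We first show how to read off an integral over $\Ab_2$ from certain means over hypersurfaces, and then compute these means for $\log\Vert\chi_{10}\Vert$.

Define real coordinates $\alpha$, $\beta$, $t$ by
\[
\tau_{12}=\alpha\tau_1+\beta,\qquad t=\det(y)/y_1=y_2-\alpha^2y_1.
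\]
Then $\MH_2$ is given by $\tau_1\in\MH_1$ and $t>0$, and \eqref{eq_Omega} becomes
\begin{equation}\label{eq_measure}
\Omega^3=\frac3{16\pi^3}\,\frac{\dd x_1\dd y_1}{y_1^2}\,\dd\alpha\,\dd\beta\,\dd x_2\,\frac{\dd t}{t^3}.
\end{equation}
For a measurable $\Gamma_2$-invariant function $u$ which is bounded above or below, we put
\[
u^\flat(\tau_1,t):=\int_{[0,1]^3}u\;\dd\alpha\,\dd\beta\,\dd x_2,\qquad\mu_u(t):=\bigl\langle u^\flat(\cdot,t)\bigr\rangle.
\]

\begin{lem}\label{lem_poisson}
Suppose that $\mu_u(t)=C+C't$ for all $t>0$, with $C,C'\in\MRE$. Then $u$ is integrable over $\Ab_2$, and
\[
\int_{\Ab_2}u\,\Omega^3=\frac{C}{1440}.
\]
\end{lem}

\begin{proof}
It suffices to treat $u\geq0$. This case includes $u=1$, so the general case follows by adding a constant and changing the sign.

For a row vector $v=(v',v'')\in\MRE^2\times\MRE^2$, put $Q_\tau(v):=(v'\tau+v'')\,y^{-1}(v'\bar\tau+v'')^{\top}$. Then $Q_{M\tau}(v)=Q_\tau(vM)$ for $M\in\Sp_4(\MRE)$. Hence the functions
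\[
\theta_r(\tau):=\sum_{v\in\MZ^4\setminus\{0\}}e^{-\pi rQ_\tau(v)}\qquad(r>0)
\]
are $\Gamma_2$-invariant. If $\tau=M(i\one_2)$, the Gram matrix of $Q_\tau$ is the symplectic matrix $MM^{\top}$. So the lattice $(\MZ^4,Q_\tau)$ is isometric to its dual, and Poisson summation gives $1+\theta_{1/2}=4(1+\theta_2)$, that is,
\begin{equation}\label{eq_three}
\theta_{1/2}-4\theta_2=3.
\end{equation}

The group $\Gamma_2$ acts transitively on the primitive vectors of $\MZ^4$, and $v_0:=(0,0,0,1)$ satisfies $Q_\tau(v_0)=1/t$. The stabilizer $P$ of $v_0$ is the Jacobi group. It acts on $(\tau_1,\tau_{12})$ through $\Gamma_1\ltimes\MZ^2$, and the kernel of this action consists of the integral translations of $\tau_2$. Since $-\one_4\notin P$, a sum over the primitive vectors unfolds to twice an integral over $P\backslash\MH_2$. Since $-\one_2\in\Gamma_1$ acts by $\tau_{12}\mapsto-\tau_{12}$, the region $\tau_1\in\mathcal F$, $(\alpha,\beta,x_2)\in[0,1]^3$ covers $P\backslash\MH_2$ exactly twice, up to a null set. Writing each $v\neq0$ as $n$ times a primitive vector, we thus get from \eqref{eq_measure}
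\begin{align*}
\int_{\Ab_2}u\,\theta_r\,\Omega^3&=\frac1{16\pi^2}\sum_{n\geq1}\int_0^\infty\mu_u(t)\,e^{-\pi rn^2/t}\,\frac{\dd t}{t^3}\\
&=\frac1{16\pi^2}\left(\frac{C\zeta(4)}{\pi^2r^2}+\frac{C'\zeta(2)}{\pi r}\right)=\frac{C}{1440\,r^2}+\frac{C'}{96\pi r}.
\end{align*}
In particular, these integrals are finite. In the combination \eqref{eq_three}, the terms with $C'$ cancel, and the claim follows.
\end{proof}

For $m\geq1$, let $\rho(m)$ be the number of residues $n$ modulo $m$ with $m\mid n(n+1)$. This function is multiplicative and equals $2$ on prime powers greater than $1$. Hence $\sum_m\rho(m)m^{-s}=\zeta(s)^2/\zeta(2s)$, and therefore
\begin{equation}\label{eq_rho}
\sum_{m\geq1}\frac{\rho(m)}{m^2}=\frac52,\qquad\sum_{m\geq1}\frac{\rho(m)\log m}{m^2}=5\bigl(Z(4)-Z(2)\bigr).
\end{equation}

\begin{lem}\label{lem_jensen}
For $u=\log\Vert\chi_{10}\Vert$, we have
\[
u^\flat(\tau_1,t)=\frac56\log\Vert\Delta(\tau_1)\Vert+5\log(4\pi t)-2\pi t+\frac{2\pi}3\sum_{m\geq1}\frac{\rho(m)}{m^2}\,E\Bigl[y\Bigl(1-\frac{4m^2t}{y}\Bigr)_+^{3/2}\Bigr](\tau_1).
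\]
\end{lem}

\begin{proof}
As $\chi_{10}$ is a cusp form, $u$ is bounded above, so we may integrate in any order. Fix $\tau_1$, $\beta$, and $0<\alpha<1$. Then $\chi_{10}/q_2$ is a holomorphic function of $q_2$ in the disc $\vert q_2\vert<e^{-2\pi\alpha^2y_1}$, with value $\phi\neq0$ at the centre. Jensen's formula reads
\begin{equation}\label{eq_jensen}
\int_0^1\log\vert\chi_{10}\vert\,\dd x_2=\bigl(\log\vert\phi\vert-2\pi\alpha^2y_1\bigr)-2\pi t+2\pi\sum_j(t_j-t)_+,
\end{equation}
where the $t_j$ are the $t$-coordinates of the zeros, listed with multiplicity. We integrate \eqref{eq_jensen} over $\alpha$ and $\beta$.

The numbers $q_{12}$ and $q_1^nq_{12}^{\pm1}$ in \eqref{eq_phi} have modulus less than $1$, so the corresponding factors do not contribute to the integral over $\beta$. The first term of \eqref{eq_jensen} therefore has the integral
\begin{equation}\label{eq_first}
-2\pi y_1\int_0^1(1-\alpha+\alpha^2)\,\dd\alpha+20\sum_{n\geq1}\log\vert1-q_1^n\vert=\frac56\log\vert\Delta(\tau_1)\vert.
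\end{equation}

The zeros are given by \eqref{eq_humbert}. We account for their multiplicity two by counting both signs of $(a,b,c,d,e)$. The case $c=d=0$ would force $b=\pm1$ and $\alpha\in\MZ$, so it does not occur. Fix $(c,d)\neq(0,0)$ and put
\[
m:=\gcd(c,d),\qquad Y:=\frac{y_1}{\vert c\tau_1+d\vert^2},\qquad\xi:=d\alpha-c\beta.
\]
Equation \eqref{eq_humbert} has exactly one solution $\tau_2$, given by
\[
\tau_2-\alpha\tau_{12}=-\frac{(\xi+b)(\alpha\tau_1+\beta)+a\tau_1+e}{c\tau_1+d}.
\]
The imaginary part of the left-hand side is the $t$-coordinate of this solution. It equals
\[
-Y\bigl((\xi+b)\xi+ad-ce\bigr)=Y\Bigl(\tfrac14-\bigl(\xi+\tfrac b2\bigr)^2\Bigr).
\]

Write $b=2n+1$. The condition $ad-ce=n(n+1)$ can be satisfied if and only if $m\mid n(n+1)$, and then the pairs $(a,e)$ form a coset of $\MZ\cdot\frac1m(c,d)$. Translating $\tau_2$ by $1$ shifts $(a,e)$ by $\pm(c,d)$. So each such $n$ gives $m$ values of $q_2$, all with the same $t$-coordinate. As $(\alpha,\beta)$ runs over $[0,1]^2$, the number $\xi$ is uniformly distributed modulo $m$. Hence the pair $(c,d)$ contributes
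\[
m\cdot\frac{\rho(m)}m\int_\MRE\Bigl(Y\bigl(\tfrac14-\xi^2\bigr)-t\Bigr)_+\dd\xi=\rho(m)\,\frac Y6\Bigl(1-\frac{4t}Y\Bigr)_+^{3/2}
\]
to the integral of $\sum_j(t_j-t)_+$. The pairs $(c,d)$ with greatest common divisor $m$ correspond two-to-one to the classes $M\in\Gamma_\infty\backslash\Gamma_1$, with $Y=\Ima(M\tau_1)/m^2$. So the last term of \eqref{eq_jensen} integrates to the series in the statement. The lemma now follows from \eqref{eq_first} and $u=\log\vert\chi_{10}\vert+5\log(4\pi y_1)+5\log(4\pi t)$.
\end{proof}

\begin{prop}\label{prop_A}
The function $u=\log\Vert\chi_{10}\Vert$ is integrable over $\Ab_2$, and
\[
(A)=-\frac1{144}\left(2Z(-3)-Z(-1)+\frac43\right).
\]
\end{prop}

\begin{proof}
For $a>0$, put $\psi_a(y):=y\bigl((1-a/y)_+^{3/2}-\one_{y>1}\bigr)$. By \eqref{eq_rho}, we have $\frac{2\pi}3\sum_m\rho(m)m^{-2}=\frac56\cdot2\pi$. For $\tau_1\in\mathcal F$, we can therefore rewrite Lemma~\ref{lem_jensen} as
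\[
u^\flat(\tau_1,t)=\frac56\bigl(\log\Vert\Delta(\tau_1)\Vert+2\pi y_1\one_{y_1>1}\bigr)+5\log(4\pi t)-2\pi t+\frac{2\pi}3\sum_{m\geq1}\frac{\rho(m)}{m^2}E[\psi_{4m^2t}](\tau_1).
\]
Comparing $\one_{y>1}$ with $\one_{y>a}$ and substituting $w^2=1-a/y$, we find
\[
\int_0^\infty\psi_a(y)\,\frac{\dd y}{y^2}=-\log a-2\int_0^1\Bigl(w^2+\frac w{1+w}\Bigr)\dd w=-\log\frac a4-\frac83.
\]
The same comparison bounds $\int_0^\infty\vert\psi_a(y)\vert\,y^{-2}\dd y$ by $\vert\log a\vert+\frac83$, so the series may be integrated term by term. Using \eqref{eq_unfold}, then Lemma~\ref{lem_K} and \eqref{eq_rho}, and finally \eqref{eq_fe}, we obtain
\begin{align*}
\mu_u(t)&=\frac56K+5\log(4\pi t)-2\pi t-2\sum_{m\geq1}\frac{\rho(m)}{m^2}\Bigl(\log(m^2t)+\frac83\Bigr)\\
&=10Z(-1)-\frac{10}3+20\bigl(Z(2)-Z(4)\bigr)-2\pi t\\
&=10\Bigl(2Z(-3)-Z(-1)+\frac43\Bigr)-2\pi t.
\end{align*}
This is an affine function of $t$, so Lemma~\ref{lem_poisson} proves the claim.
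\end{proof}

\begin{rem}
Proposition~\ref{prop_A} agrees exactly with the formula in the introduction of \cite{kudla}, which is stated for a form $\Delta_5$ with $\vert\Delta_5\vert^2=2^{12}\vert\chi_{10}\vert$. The value quoted in \cite[Section 5]{jvp} has an extra summand $\frac65\log2$ in the bracket, and so belongs to $2^{12}\chi_{10}$. In \eqref{eq_jvp}, this difference is absorbed by $c_2$.
\end{rem}

\section{The formula for the arithmetic volume}\label{sect:6}

\begin{mthm}\label{thm_main}
The line bundle $\mathcal M_k(\Gamma_2)$ on $\Abar_2$ over $\MZ$, with its Petersson metric, has arithmetic self-intersection number
\[
\widehat{\deg}\bigl(\mathcal M_k(\Gamma_2),\Vert\cdot\Vert\bigr)=k^4\,\zeta(-3)\zeta(-1)\left(2\frac{\zeta'(-3)}{\zeta(-3)}+2\frac{\zeta'(-1)}{\zeta(-1)}+\frac{17}6\right).
\]
In particular, \eqref{eq_jvp} holds with $c_2=c_3=0$.
\end{mthm}

\begin{proof}
By multilinearity, the left-hand side is $k^4\,\avol(\Abar_2)$. Propositions~\ref{prop_split}, \ref{prop_B}, and~\ref{prop_A} give
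\begin{align*}
\avol(\Abar_2)&=-\frac1{1440}\left(2Z(-3)-Z(-1)+\frac43\right)-\frac3{1440}\left(Z(-1)+\frac12\right)\\
&=-\frac1{1440}\left(2Z(-3)+2Z(-1)+\frac{17}6\right).
\end{align*}
Since $\zeta(-3)\zeta(-1)=-\frac1{1440}$, this is the assertion.
\end{proof}

\end{document}
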